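\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\title{Weak first countability, sequential order, and the dominating number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem*{Claim}{Claim}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\CH}{\mathrm{CH}}

\begin{document}
\begin{abstract}
We show that $\dd=\aleph_1$ yields a compact Hausdorff space which is weakly first countable but not first countable, as well as compact Hausdorff sequential spaces of every sequential order from $1$ to $\omega_1$. All of these spaces have size $\aleph_1$. Neither a guessing principle nor an assumption on the continuum is needed.
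\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

All spaces in this paper are Hausdorff. A space $X$ is \emph{weakly first countable} if one can attach to each $x\in X$ sets $B_0(x)\supset B_1(x)\supset\dotsb$ containing $x$ so that $U\subset X$ is open exactly when every $x\in U$ has some $B_n(x)\subset U$. The sets $B_n(x)$ need not be neighborhoods of $x$.

For $A\subset X$, let $[A]_0=A$, let $[A]_{\xi+1}$ be the set of limits of convergent sequences from $[A]_\xi$, and take unions at limit ordinals. The space is \emph{sequential} if $[A]_{\omega_1}=\overline{A}$ for all $A$. Its \emph{sequential order} is then the least $\xi$ such that $[A]_\xi=\overline{A}$ for all $A$.

Two old problems concern these notions in compact spaces. In 1966 Arhangel'skii \cite{A} asked whether a compact weakly first countable space must be first countable. Jakovlev \cite{J} gave a counterexample under $\CH$. Abraham, Gorelic, and Juh\'asz \cite{AGJ} obtained counterexamples from $\bb=\cc$ and by forcing. The second problem goes back to Arhangel'skii and Franklin \cite{AF} and asks how large the sequential order of a compact space can be. A maximal almost disjoint (MAD) family gives order $2$. Ba\v{s}kirov \cite{B} obtained orders up to $\omega_1$ under $\CH$, and Dow \cite{D1} obtained order $4$ from $\bb=\cc$. More recently, Gaspar-Arreola, Hern\'andez-Hern\'andez, and Hru\v{s}\'ak \cite{GHH} constructed both a Jakovlev type space and a compact space of order $\omega_1$, each of size $\aleph_1$. They used the parametrized diamond principles of \cite{MHD} associated with $\bb$ and $\sss$.

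Here $\bb$ and $\dd$ are the least sizes of an unbounded and of a dominating family in $\omega^\omega$, and $\sss$ is the splitting number. The constructions just listed rest on forcing, on a diamond principle, or on an enumeration of all the reals in $\bb$ steps. To our knowledge, it has been open for both problems whether any equation between cardinal invariants that allows $\bb<\cc$ is sufficient. We show that $\dd=\aleph_1$ is.

\begin{Theorem}\label{thm:main}
If $\dd=\aleph_1$, then the following spaces exist.
\begin{enumerate}
\item[(a)] A compact scattered space of size $\aleph_1$ which is weakly first countable but not first countable.
\item[(b)] For each $1\leq\xi\leq\omega_1$, a compact scattered sequential space of size $\aleph_1$ whose sequential order is $\xi$.
\end{enumerate}
\end{Theorem}

This settles both problems in every model of $\dd=\aleph_1$, including models in which $\bb<\cc$ and the parametrized diamonds fail (see Section \ref{sec:quest}). It does not decide either problem in ZFC.

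We borrow a device from Raghavan and Shelah \cite{RS}, who obtained from $\dd=\aleph_1$ a Van Douwen MAD family that is a union of $\aleph_1$ compact sets. They certify almost disjointness by an ordinal rank that drops at every meeting. They confine these certificates to finite sets $w_\alpha(n)$ exhausting $\alpha$. Then they let one stage handle all candidates whose certificates are bounded by the scale, so that nothing has to be guessed. We use similar finite sets, and likewise let domination replace guessing.

We do not use their perfect trees. Pelayo-G\'omez \cite{P} recently dispensed with these in the almost disjoint setting, and proved that $\dd=\aleph_1$ gives a MAD family of size $\aleph_1$. He does so by reserving intervals which later sets must avoid, and Lemma \ref{lem:quiet} below is a quantitative form of that device. Reservations alone do not suffice here. A neighborhood of a new point has to contain whole neighborhoods of older points, and these infinite sets run through the reserved intervals. The main new step, Lemma \ref{lem:main}, overcomes this by following a point down through the nested neighborhoods, with a separate dominating function for each level of the space. The general shape of our spaces, which are built level by level and point by point, is that of \cite{J} and \cite{B}.

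\section{The construction}\label{sec:proof}

Throughout this section $\dd=\aleph_1$. One construction will serve for both parts of Theorem \ref{thm:main}. Let $K=\omega_1\cup\{\infty\}$ and fix an ordinal $1\leq\eta<\omega_1$. Fix also a \emph{level} function $\ell:K\rightarrow\eta+1$ and a \emph{parent} function $p:\omega_1\rightarrow K$ such that $\ell(\infty)=\eta$ and
\begin{enumerate}
\item[(1)] for all $\delta<\omega_1$, $p(\delta)\in\delta\cup\{\infty\}$ and $\ell(\delta)<\ell(p(\delta))$.
\end{enumerate}
In particular, $\ell(\delta)<\eta$ for all $\delta<\omega_1$. These parameters will be specified at the end of the section. The point $\delta$ will be split off from $p(\delta)$, taking with it a part of every sequence of lower level that threatens to converge to $p(\delta)$.

By closing a dominating family under finite changes and listing it with repetitions, we get functions $g_\gamma:\eta\times\omega\rightarrow\omega$, for $\gamma<\omega_1$, such that
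\begin{enumerate}
\item[(2)] for every $h:\eta\times\omega\rightarrow\omega$ there are uncountably many $\gamma$ with $h\leq g_\gamma$ everywhere.
\end{enumerate}
Next we need finite sets $w_\alpha(n)$, for $\alpha<\omega_1$ and $n\in\omega$, such that
\begin{enumerate}
\item[(3)] $\alpha\in w_\alpha(n)\subset w_\alpha(n+1)$ and $\bigcup_n w_\alpha(n)=\alpha+1$;
\item[(4)] if $\beta\in w_\alpha(n)$, then $w_\beta(n)=w_\alpha(n)\cap(\beta+1)$.
\end{enumerate}
The balls of Todorcevic's function $\rho$ \cite{T} have these properties, and a direct recursion is also easy. Put $w_0(n)=\{0\}$ and $w_{\alpha+1}(n)=w_\alpha(n)\cup\{\alpha+1\}$. For a limit $\alpha$, take $\alpha_0<\alpha_1<\dotsb$ cofinal in $\alpha$ and $0=n_0<n_1<\dotsb$ with $\alpha_k\in w_{\alpha_{k+1}}(n_{k+1})$. Then put $w_\alpha(n)=w_{\alpha_k}(n)\cup\{\alpha\}$ for $n_k\leq n<n_{k+1}$.

Write $v_\alpha(n)=w_\alpha(n)\setminus\{\alpha\}$. For $\beta\leq\alpha$, let $e_\alpha(\beta)=\min\{n:\beta\in w_\alpha(n)\}$. We think of $e_\alpha(\beta)$ as the time at which $\alpha$ first sees $\beta$. By (4),
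\begin{enumerate}
\item[(5)] if $\beta\in w_\alpha(n)$ and $\zeta\leq\beta$, then $e_\alpha(\zeta)>n$ iff $e_\beta(\zeta)>n$, and in that case $e_\alpha(\zeta)=e_\beta(\zeta)$.
\end{enumerate}

\begin{Def}\label{def:times}
For $\alpha<\omega_1$ and $n\in\omega$, put
\[
f_\alpha(n)=\max\bigl(\{n+1\}\cup\{g_\gamma(\ell(\beta),n):\beta,\gamma\in w_\alpha(n)\}\bigr).
\]
By recursion on $j\leq\eta$, put
\[
t_\alpha(j,n)=\max\bigl(\{f_\alpha(n)\}\cup\{t_\alpha(\ell(\zeta),f_\alpha(n)):\zeta\in v_\alpha(f_\alpha(n))\wedge\ell(\zeta)<j\}\bigr).
\]
Now define $r_\alpha,q_\alpha\in\omega^\omega$ and $a^\alpha_0<b^\alpha_0<a^\alpha_1<b^\alpha_1<\dotsb$ by recursion on $\alpha$:
\begin{enumerate}
\item[(6)] $r_\alpha(n)=\max\bigl(\{f_\alpha(n)\}\cup\{q_\beta(n):\beta\in v_\alpha(n)\}\bigr)$;
\item[(7)] $a^\alpha_0=0$, \ $b^\alpha_k=r_\alpha(t_\alpha(\eta,a^\alpha_k))$, \ and $a^\alpha_{k+1}=r_\alpha(b^\alpha_k)$;
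\item[(8)] $q_\alpha(n)=a^\alpha_{k+1}$, where $k$ is least with $n\leq b^\alpha_k$.
\end{enumerate}
The set of \emph{active times} of $\alpha$ is $A_\alpha=\bigcup_k(a^\alpha_k,b^\alpha_k]$.
\end{Def}

We now define sets $N_x\subset K$, for $x\in K$. Put $N_\infty=K$. Suppose that $\delta<\omega_1$ and that $N_\zeta$ is given for all $\zeta<\delta$. For $x\in\delta\cup\{\infty\}$ and $m\in\omega$, write
\[
N_x[\delta,m]=N_x\setminus\bigcup\{N_\zeta:\zeta\in v_\delta(m)\wedge\ell(\zeta)<\ell(x)\}.
\]
Let $W^\delta_k=N_{p(\delta)}[\delta,a^\delta_k]$. These sets decrease with $k$. Call $\beta<\delta$ a \emph{center of $\delta$} if $\ell(\beta)<\ell(\delta)$ and there is a (necessarily unique) $k$ with $a^\delta_k<e_\delta(\beta)\leq b^\delta_k$ and $\beta\in W^\delta_k$. In this case put
\[
V^\delta_\beta=W^\delta_k\cap N_\beta[\delta,f_\delta(e_\delta(\beta))].
\]
The set $N_\delta$ is determined by the following conditions.
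\begin{enumerate}
\item[(9)] $\delta\in N_\delta$ and $\infty\notin N_\delta$.
\item[(10)] If $z<\delta$, then $z\in N_\delta$ iff $z\in V^\delta_\beta$ for some center $\beta$ of $\delta$.
\item[(11)] If $\delta<z<\omega_1$, then $z\in N_\delta$ iff $p(z)\in N_\delta$.
\end{enumerate}
Give $K$ the topology generated by the sets $N_\delta$ and their complements. An induction on $\delta$, and within it on $z$, using (1), shows that
\begin{enumerate}
\item[(12)] if $z\in N_x$ and $z\neq x$, then $\ell(z)<\ell(x)$.
\end{enumerate}
Hence $x\in N_x[\delta,m]$, and every center $\beta$ of $\delta$ belongs to $V^\delta_\beta$, and so to $N_\delta$.

\begin{Def}\label{def:basic}
A \emph{basic set at $x$} is a set $N_x\setminus\bigcup_{\zeta\in F}N_\zeta$, where $F\subset\omega_1$ is finite and $\ell(\zeta)<\ell(x)$ for all $\zeta\in F$. It is \emph{$\delta$-basic} if $F$ can be taken inside $\delta$. A set \emph{decides} $B$ if it is contained in $B$ or disjoint from $B$.
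\end{Def}

\begin{Lemma}\label{lem:compact}
The basic sets at $x$ form a neighborhood base at $x$. The space $K$ is compact, Hausdorff, and scattered.
\end{Lemma}
\begin{proof}
We show by induction on $\delta$ that for all $x\in\delta\cup\{\infty\}$ and $\alpha<\delta$, some $\delta$-basic set at $x$ decides $N_\alpha$. Only the step from $\delta$ to $\delta+1$ needs an argument. Let $y=p(\delta)$, and omit the superscript $\delta$.

We make three observations. First, the $\delta$-basic sets at $x$ are closed under finite intersections. So the induction hypothesis extends to Boolean combinations of the $N_\alpha$, $\alpha<\delta$. Second, every $\delta$-basic set at $y$ contains some $W_k$. Third, by (11), iterating $p$ takes any point of $K$ to a point of $K'=(\delta+1)\cup\{\infty\}$ that lies in the same sets $N_\alpha$, $\alpha\leq\delta$. So an inclusion between Boolean combinations of these sets need only be checked on $K'$.

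Case I: $x=\delta$. If $\alpha=\delta$, use $N_\delta$. If $\alpha<\delta$, choose $k$ such that $W_k$ decides $N_\alpha$. Let $F$ be the finite set of centers $\beta$ of $\delta$ with $e_\delta(\beta)\leq a_k$. Every other center $\beta$ has $V_\beta\subset W_k$. Also $\delta\in W_k$, by (11) and because $y\in W_k$. So the basic set $N_\delta\setminus\bigcup_{\beta\in F}N_\beta$ is contained in $W_k$, and it decides $N_\alpha$.

Case II: $x\in\delta\cup\{\infty\}$ and $\alpha=\delta$. If $\ell(\delta)<\ell(x)$, use $N_x\setminus N_\delta$. Otherwise $\ell(x)\leq\ell(\delta)<\ell(y)$, and so $x<\delta$. Choose $k$ with $x\in v_\delta(a_k)$. Then $N_x\cap W_k=\emptyset$, and in particular $\delta\notin N_x$. So on $N_x\cap K'$ the set $N_\delta$ agrees with $B=\bigcup_{\beta\in F}V_\beta$, where $F$ is defined from $k$ as in Case I. A $\delta$-basic set at $x$ that decides $B$ therefore decides $N_\delta$.

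This completes the induction. Basic sets at $x$ are clopen and contain $x$, so the first assertion follows. Each $N_x$ is compact, by induction on $\ell(x)$. Indeed, after removing a neighborhood of $x$, the rest of $N_x$ is covered by finitely many $N_\zeta$ with $\ell(\zeta)<\ell(x)$. In particular, $K=N_\infty$ is compact. If $x\neq z$ and $\ell(x)\leq\ell(z)$, then the clopen set $N_x$ contains $x$ but not $z$. So $K$ is Hausdorff, and a point of least level in a nonempty set is isolated in that set.
\end{proof}

\begin{Lemma}\label{lem:seq}
If $x\in\overline{A}\setminus A$, then $x$ is the limit of a sequence of points of $\overline{A}$, all of level less than $\ell(x)$.
\end{Lemma}
\begin{proof}
Let $Z=(\overline{A}\cap N_x)\setminus\{x\}$, so that $x\in\overline{Z}$. Let $j$ be least such that $x$ is not in the closure of $\{z\in Z:\ell(z)\geq j\}$. Then $0<j\leq\ell(x)$. Take a clopen neighborhood $W$ of $x$ such that all points of $W\cap Z$ have level less than $j$. Since $j$ is minimal and countable, we can choose distinct $x_n\in W\cap Z$ such that, for each $i<j$, $\ell(x_n)\geq i$ for all but finitely many $n$. If $z\in W\cap Z$, then $N_z$ contains only finitely many $x_n$, by (12). As $(W\cap Z)\cup\{x\}$ is compact, the $x_n$ converge to $x$.
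\end{proof}

By (10), a point $z<\beta$ of $N_\beta$ lies in $N_{\beta'}$ for some center $\beta'$ of $\beta$, and this step can often be repeated. The next definition records the timing of such a descent. It does not mention the topology.

\begin{Def}\label{def:path}
A \emph{path in $\alpha$} is a sequence $\alpha\geq\beta_0>\beta_1>\dotsb>\beta_u$, with $u\geq1$, such that for all $s<u$,
\[
e_\alpha(\beta_s)<e_\alpha(\beta_{s+1})\quad\text{and}\quad e_\alpha(\beta_{s+1})\in A_{\beta_s}.
\]
It \emph{starts} at $\beta_0$ and \emph{ends at time} $e_\alpha(\beta_u)$. It is \emph{above $\gamma$} if $\beta_{u-1}\geq\gamma$.
\end{Def}

Suppose that a path in $\alpha$ starts in $w_\alpha(n)$ and ends at a time greater than $n$. Its \emph{part after $n$} is the final segment that begins with its last term in $w_\alpha(n)$. This is again a path, it ends at the same time, and it is above $\gamma$ if the original path is.

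\begin{Lemma}\label{lem:quiet}
Let $\gamma\in w_\alpha(n)$.
\begin{enumerate}
\item[(a)] If $\gamma<\alpha$, then there is $m\geq n$ with $f_\gamma(m)\leq r_\alpha(n)$ such that no path in $\alpha$ that is above $\gamma$ and starts in $v_\alpha(n)$ ends at a time in $(m,f_\gamma(m)]$.
\item[(b)] There is $m\geq n$ with $f_\gamma(m)\leq q_\alpha(n)$ such that no path in $\alpha$ that is above $\gamma$ and starts in $w_\alpha(n)$ ends at a time in $(m,f_\gamma(m)]$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We prove both statements, for all $n$, by induction on $\alpha\geq\gamma$.

For (a), let $\alpha'=\max v_\alpha(n)$. By (4), $w_{\alpha'}(n)=v_\alpha(n)$, and this set contains $\gamma$. Take $m$ from (b) for $\alpha'$ and $n$. Then $f_\gamma(m)\leq q_{\alpha'}(n)\leq r_\alpha(n)$. Suppose that some path in $\alpha$ violates (a). By (5), its part after $n$ is a path in $\alpha'$ that starts in $w_{\alpha'}(n)$, is above $\gamma$, and ends at the same time. This contradicts the choice of $m$.

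For (b), let $k$ be least with $n\leq b^\alpha_k$, and write $b=b^\alpha_k$. Then $q_\alpha(n)=r_\alpha(b)=a^\alpha_{k+1}$, and the interval $(b,q_\alpha(n)]$ is disjoint from $A_\alpha$. If $\gamma=\alpha$, take $m=b$. This works because $f_\alpha(b)\leq r_\alpha(b)$, and because a path in $\alpha$ above $\alpha$ has the form $\alpha>\beta_1$ and so ends at a time in $A_\alpha$.

If $\gamma<\alpha$, take $m\geq b$ from (a) for $\alpha$ and $b$. Then $f_\gamma(m)\leq q_\alpha(n)$. Suppose that some path violates (b), and consider its part after $b$. The second term $\beta$ of that part has $e_\alpha(\beta)\in(b,q_\alpha(n)]$, so $e_\alpha(\beta)\notin A_\alpha$. Therefore its first term is not $\alpha$, and it starts in $v_\alpha(b)$. This contradicts the choice of $m$.
\end{proof}

\begin{Lemma}\label{lem:deep}
Suppose that $\xi\in v_\delta(n)$, $\ell(\xi)\leq j\leq\eta$, and $z\in N_\xi$. Then there are $n'\geq n$ and $\beta\in v_\delta(n')$ such that $\ell(\beta)\leq\ell(\xi)$, $f_\delta(n')\leq t_\delta(j,n)$, and $z\in N_\beta[\delta,f_\delta(n')]$.
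\end{Lemma}
\begin{proof}
We use induction on $j$. If $z\in N_\xi[\delta,f_\delta(n)]$, take $n'=n$ and $\beta=\xi$. Otherwise $z\in N_\zeta$ for some $\zeta\in v_\delta(f_\delta(n))$ with $\ell(\zeta)<\ell(\xi)$. Apply the induction hypothesis with $\zeta$, $f_\delta(n)$, and $\ell(\zeta)$ in place of $\xi$, $n$, and $j$, and note that $t_\delta(\ell(\zeta),f_\delta(n))\leq t_\delta(j,n)$.
\end{proof}

\begin{Lemma}\label{lem:main}
Let $y\in K$ and $\mu<\ell(y)$. Suppose that there are uncountably many $\delta$ with $p(\delta)=y$ and $\ell(\delta)=\mu$. Then no sequence of points of level less than $\mu$ converges to $y$.
\end{Lemma}
\begin{proof}
Suppose that such a sequence exists, and put $\lambda=\ell(y)$. After dropping finitely many terms, its range is a countably infinite set $D\subset\omega_1\cap N_y$. If $\ell(\xi)<\lambda$, then the clopen set $N_\xi$ omits $y$. Thus
\begin{enumerate}
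\item[(13)] $D\cap N_\xi$ is finite whenever $\ell(\xi)<\lambda$.
\end{enumerate}

By recursion on $j\leq\eta$ we choose countable ordinals $\sigma_j<\gamma_j$. Let $\sigma_j$ be greater than all members of $D$ and all $\gamma_i$ with $i<j$. For $i<\eta$ and $n\in\omega$, let $h_j(i,n)$ be the least $m>n$ such that
\begin{enumerate}
\item[(14)] if $i<j$, then $\sigma_i,\gamma_i\in w_{\sigma_j}(m)$;
\item[(15)] $D\cap N_\xi\subset w_{\sigma_j}(m)$ for every $\xi\in w_{\sigma_j}(n)$ with $\ell(\xi)<\lambda$;
\item[(16)] $D$ meets $w_{\sigma_j}(m)\setminus w_{\sigma_j}(n)$.
\end{enumerate}
Such an $m$ exists by (3) and (13), and every larger $m$ also satisfies (14)--(16). Using (2), choose $\gamma_j>\sigma_j$ with $h_j\leq g_{\gamma_j}$.

Say that a pair $(\alpha,n)$ is \emph{$j$-ready} if $\sigma_j,\gamma_j\in w_\alpha(n)$. In that case $\alpha\geq\gamma_j$, the pair $(\alpha,n')$ is $j$-ready for all $n'\geq n$, and $f_\alpha(n)\geq h_j(\ell(\beta),n)$ for all $\beta\in w_\alpha(n)$. The following claim passes readiness down from one level to a lower one.

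\begin{Claim}
Suppose that $(\alpha,n)$ is $j$-ready, $\beta\in v_\alpha(n)$, and $i=\ell(\beta)<\min\{j,\lambda\}$. Put $m=f_\alpha(n)$. If $N_\beta[\alpha,m]$ contains a point $d\in D$ other than $\beta$, then $(\beta,m)$ is $i$-ready.
\end{Claim}

To prove the claim, note that $m\geq h_j(i,n)$. So by (14) and (4), $\sigma_i,\gamma_i\in w_{\sigma_j}(m)\subset v_\alpha(m)$. By (4) again, it is enough to show that $\beta\geq\gamma_i$. If not, then $\beta<\sigma_j$, and so $\beta\in w_{\sigma_j}(n)$. By (15), $d\in w_{\sigma_j}(m)\subset v_\alpha(m)$. But $\ell(d)<\ell(\beta)$ by (12). So $N_d$ is one of the sets removed in forming $N_\beta[\alpha,m]$, which is impossible because $d\in N_d$. This proves the claim.

Now fix $\delta>\gamma_\eta$ with $p(\delta)=y$ and $\ell(\delta)=\mu$. We will show that $D\cap N_\delta$ is infinite, contradicting (13). Take any $k$ so large that $(\delta,a^\delta_k)$ is both $0$-ready and $\eta$-ready. It suffices to find a center $d\in D$ of $\delta$ with $a^\delta_k<e_\delta(d)\leq b^\delta_k$.

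Put $t=t_\delta(\eta,a^\delta_k)$. By Lemma \ref{lem:quiet}(a), there is $m^*\geq t$ with $f_{\gamma_0}(m^*)\leq r_\delta(t)=b^\delta_k$ such that
\begin{enumerate}
\item[(17)] no path in $\delta$ that is above $\gamma_0$ and starts in $v_\delta(t)$ ends at a time in $(m^*,f_{\gamma_0}(m^*)]$.
\end{enumerate}
We have $f_{\gamma_0}(m^*)\geq h_0(\ell(\gamma_0),m^*)$ and $\sigma_0\in w_\delta(m^*)$. So (16) and (5) give $d\in D$ with
\[
a^\delta_k<t\leq m^*<e_\delta(d)\leq f_{\gamma_0}(m^*)\leq b^\delta_k.
\]
Since $\ell(d)<\mu=\ell(\delta)$, it only remains to show that $d\in W^\delta_k$.

Suppose not. As $d\in N_y$, there is $\xi\in v_\delta(a^\delta_k)$ with $\ell(\xi)<\lambda$ and $d\in N_\xi$. Lemma \ref{lem:deep} gives $n_0\geq a^\delta_k$ and $\beta_0\in v_\delta(n_0)$ such that $\ell(\beta_0)<\lambda$, $f_\delta(n_0)\leq t$, and $d\in N_{\beta_0}[\delta,f_\delta(n_0)]$. Note that $\beta_0\in v_\delta(t)$, and hence $\beta_0\neq d$. Put $\beta_{-1}=\delta$ and $j_{-1}=\eta$. Writing $j_s=\ell(\beta_s)$ and $m_s=f_{\beta_{s-1}}(n_s)$ for $s\geq0$, we will continue the sequences $\beta_s$ and $n_s$ so that
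\begin{enumerate}
\item[(18)] $\beta_{s-1}\in w_\delta(n_s)$ and $\beta_s\in v_{\beta_{s-1}}(n_s)$;
\item[(19)] $(\beta_{s-1},n_s)$ is $j_{s-1}$-ready and $j_s<\min\{j_{s-1},\lambda\}$;
\item[(20)] $d\in N_{\beta_s}[\beta_{s-1},m_s]$.
\end{enumerate}
These conditions hold for $s=0$. Assume that they hold for $s$. If $\beta_s=d$, stop. Otherwise $(\beta_s,m_s)$ is $j_s$-ready by the Claim. In particular, $\beta_s\geq\gamma_{j_s}\geq\gamma_0>d$. Since $d\in N_{\beta_s}$, (10) gives a center $\beta_{s+1}$ of $\beta_s$ with $d\in V^{\beta_s}_{\beta_{s+1}}$. Put $n_{s+1}=e_{\beta_s}(\beta_{s+1})$. Then $n_{s+1}\in A_{\beta_s}$, $j_{s+1}<j_s$, and (20) holds for $s+1$.

Since $d\in N_{\beta_{s+1}}$ and $j_{s+1}<j_s$, condition (20) for $s$ implies that $\beta_{s+1}\notin v_{\beta_{s-1}}(m_s)$. By (4), $\beta_{s+1}\notin w_{\beta_s}(m_s)$, and so $n_{s+1}>m_s>n_s$. By (18) and (4), $\beta_s\in w_\delta(n_s)$. Hence (18) and (19) hold for $s+1$. Moreover, (5) gives
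\[
e_\delta(\beta_s)\leq n_s<n_{s+1}=e_\delta(\beta_{s+1}).
\]

The ordinals $j_s$ strictly decrease, so the process stops with $\beta_u=d$ for some $u\geq1$. Then $\beta_0>\dotsb>\beta_u$ is a path in $\delta$. It is above $\gamma_0$, starts in $v_\delta(t)$, and ends at time $e_\delta(d)$. This contradicts (17).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (a), let $\eta=\omega$, let $p$ be constantly $\infty$, and let $\ell$ take each finite value uncountably often. By (11), $N_\delta\subset\delta+1$ for every $\delta$. Thus $N_\delta$ is a countable compact open set, and $\delta$ has a decreasing neighborhood base $\langle B_n(\delta):n\in\omega\rangle$. On the other hand, every neighborhood of $\infty$ has countable complement. So $\{\infty\}$ is not a $G_\delta$ set, and $K$ is not first countable.

Put $B_n(\infty)=\{x\in K:\ell(x)\geq n\}$. By (12), every basic set at $\infty$ contains some $B_n(\infty)$. So an open set contains some $B_n(x)$ for each of its points $x$. Conversely, suppose that $U$ has this property. Then $U\cap\omega_1$ is open, so we may assume that $\infty\in U$. Fix $n$ with $B_n(\infty)\subset U$, and put $F=K\setminus U$. Then $\overline{F}\subset F\cup\{\infty\}$, and all points of $F$ have level less than $n$. If $\infty\in\overline{F}$, then Lemma \ref{lem:seq} gives a sequence from $F$ converging to $\infty$, contrary to Lemma \ref{lem:main}. So $F$ is closed. Hence $K$ is weakly first countable.

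For (b), let $1\leq\eta<\omega_1$ be arbitrary. Let $\langle(y_\delta,\mu_\delta):\delta<\omega_1\rangle$ list $K\times\eta$ with each pair appearing uncountably often. Recursively put $(p(\delta),\ell(\delta))=(y_\delta,\mu_\delta)$ if $y_\delta\in\delta\cup\{\infty\}$ and $\mu_\delta<\ell(y_\delta)$, and $(p(\delta),\ell(\delta))=(\infty,0)$ otherwise. Then Lemma \ref{lem:main} applies to all $y\in K$ and all $\mu<\ell(y)$. Call the resulting space $K^\eta$.

Points of level $0$ are isolated. So Lemma \ref{lem:seq} and induction on $\xi$ show that, for every $A\subset K^\eta$,
\[
\overline{A}\cap\{x:\ell(x)<1+\xi\}\subset[A]_\xi.
\]
Now let $L=\{x:\ell(x)=0\}$. By Lemma \ref{lem:main}, the limit of a sequence of points of level less than $\mu$ has level at most $\mu$. So induction on $\xi$ gives
\[
[L]_\xi\subset\{x:\ell(x)<1+\xi\}.
\]
Also $\infty\in\overline{L}$. Indeed, there are uncountably many $\delta\in L$ with $p(\delta)=\infty$, and such a $\delta$ lies in no $N_\alpha$ with $\alpha<\delta$. Therefore $K^\eta$ is sequential, and its order is the least $\xi$ with $\eta<1+\xi$. This is $\eta$ when $\eta$ is finite, and $\eta+1$ when $\eta$ is infinite. So every countable successor ordinal occurs.

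Finally, let $\xi\leq\omega_1$ be a limit ordinal, and take the one-point compactification of the topological sum of the spaces $K^\eta$, $1\leq\eta<\xi$. This is a compact scattered space of size $\aleph_1$. If the added point lies in $\overline{A}\setminus A$, then $A$ meets infinitely many summands, and so a sequence from $A$ converges to that point. The summands are clopen, and their orders have supremum $\xi$. So the space is sequential of order $\xi$.
\end{proof}

\section{Remarks and Questions}\label{sec:quest}

Theorem \ref{thm:main} applies in models where the earlier hypotheses fail. Chodounsk\'y \cite{C} showed that $\dd=\aleph_1$ is consistent with the existence of an uncountable strong $Q$-sequence, and hence of an uncountable $Q$-set. In such a model $\bb<\cc=2^{\aleph_1}$. Moreover, the $Q$-set allows any $\omega_1$-sequence of reals to be coded by a single real, with each term recovered by a fixed Borel function. This refutes the parametrized diamonds for $\bb$ and $\sss$.

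The sets $N_\delta$ are computed absolutely from $\ell$, $p$, and the sequences of $g_\gamma$ and $w_\alpha$. Domination is used only to choose the ordinals $\gamma_j$ in Lemma \ref{lem:main}. So our spaces, like the MAD family of \cite{P}, keep their properties in every $\omega^\omega$-bounding forcing extension.

Some hypothesis is necessary for Theorem \ref{thm:main}(b). Dow and Tokg\"oz \cite{DT} proved that under PFA a compact scattered sequential space of height at most $\omega_1$ has sequential order at most $\omega$. We do not know whether any hypothesis is needed for a compact weakly first countable space that is not first countable. The following cases seem to be the next ones to consider.

\begin{Question}\label{q:b}
Does $\bb=\aleph_1$ imply that some compact weakly first countable space is not first countable? Does $\sss=\aleph_1$?
\end{Question}

The proof of Lemma \ref{lem:main} chooses one ordinal $\gamma_j$ for each level and then works above all of them. It therefore needs $\eta$ to be countable, and it does not reach the third construction of \cite{GHH}, which concerns the Scarborough--Stone problem. Dow \cite{D2} asked a version of the following question for $\sss=\aleph_1$.

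\begin{Question}\label{q:ss}
Does $\dd=\aleph_1$ imply that there is a family of regular, first countable, sequentially compact spaces, each of size $\aleph_1$, whose product is not countably compact?
\end{Question}

\end{document}
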